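\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{fs}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[The endpoint Fefferman--Stein inequality: a short proof]
{A short proof of the endpoint Fefferman--Stein inequality for the strong maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the strong maximal operator on $\R^n$ and let $w$ be a strong
Muckenhoupt weight. We give a short proof of the inequality
$$w(\{M_nf>\lambda\})\lesssim_{w,n}\int_{\R^n}\frac{|f|}{\lambda}
\Big(1+\big(\log^+\frac{|f|}{\lambda}\big)^{n-1}\Big)M_nw\,dx,$$
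due to Mitsis for $n=2$ and to Luque and Parissis in general. The idea is to
apply the unweighted estimate to the restrictions of $f$ to the level sets of
$M_nw$. No selection of rectangles and no estimate of their overlap is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The strong maximal function}
By a rectangle we mean a product of $n$ nonempty bounded open intervals, and
$\mathfrak R_n$ is the collection of all rectangles. The \emph{strong maximal
function} of $f\in L^1_{\mathrm{loc}}(\R^n)$ is
\[
 M_nf(x)\coloneqq\sup_{x\in R\in\mathfrak R_n}\avg{|f|}_R,
 \qquad\text{where}\quad \avg{g}_R\coloneqq\frac1{|R|}\int_Rg .
\]
Closed rectangles would give the same function. Put
$\Phi_n(t)\coloneqq t(1+(\log^+t)^{n-1})$. The strong maximal theorem of
Jessen, Marcinkiewicz and Zygmund, \cite{JMZ}, states that
\begin{equation}\label{e.jmz}
 |\{M_nf>1\}|\leq C_n\int_{\R^n}\Phi_n(|f|)\,dx .
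\end{equation}
One can prove it by iterating a one-dimensional estimate, or by means of the
covering lemma of C\'ordoba and R.~Fefferman, \cite{CF}. The first, more
elementary, method is enough for this paper.

\subsection*{Strong weights}
A \emph{weight} is a function $0\leq w\in L^1_{\mathrm{loc}}(\R^n)$. For
$1<p<\infty$, the class $A_p^*$ consists of the weights with
\[
 [w]_{A_p^*}\coloneqq\sup_{R\in\mathfrak R_n}
 \avg{w}_R\,\avg{w^{1-p'}}_R^{\,p-1}<\infty,
\]
and $A_\infty^*\coloneqq\bigcup_{p>1}A_p^*$. We need just one property of
$w\in A_\infty^*$, the \emph{Tauberian condition}: there is a finite constant
$K_w$ such that
\begin{equation}\label{e.taub}
 w(\{M_n\ind_E>\tfrac12\})\leq K_w\,w(E)
 \quad\text{for all measurable }E\subset\R^n .
\end{equation}
This is a weak consequence of the classical boundedness of $M_n$ on $L^p(w)$
for $w\in A_p^*$, \cite{BK}. Hagelstein, Luque and Parissis, \cite{HLP}, study
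such conditions in detail.

\subsection*{Fefferman--Stein inequality}
C.~Fefferman and Stein, \cite{FS}, showed that the Hardy--Littlewood maximal
operator $M_Q$ maps $L^1(M_Qw)$ to $L^{1,\infty}(w)$, and hence $L^p(M_Qw)$ to
$L^p(w)$ for $p>1$, whatever the weight $w$. For $M_n$ and $w\in A_\infty^*$,
the $L^p$ inequality is due to Lin, \cite{Lin}, and P\'erez, \cite{Per}. For
arbitrary weights, Saito and Tanaka, \cite{ST}, and Tanaka, \cite{Tan},
obtained variants in which a composition of maximal operators acts on $w$.

Our subject is the endpoint inequality, proved in the plane by Mitsis,
\cite{Mit}, and in every dimension by Luque and Parissis, \cite{LP}.

\begin{fs}
Let $n\geq1$ and $w\in A_\infty^*$. For all $f\in L^1_{\mathrm{loc}}(\R^n)$ and
$\lambda>0$,
\[
 w(\{M_nf>\lambda\})\lesssim_{w,n}\int_{\R^n}\frac{|f(x)|}{\lambda}
 \Big(1+\big(\log^+\frac{|f(x)|}{\lambda}\big)^{n-1}\Big)M_nw(x)\,dx .
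\]
If $w\in A_p^*$, the constant can be taken to be $C_{n,p}[w]_{A_p^*}^n$.
\end{fs}

To our knowledge, the only earlier proof for $n\geq3$ is that of \cite{LP},
which builds on \cite{CF} and on work of Long and Shen, \cite{LS}. It selects a
sparse family of rectangles and slices it. The moments of the overlap function
are then bounded by R.~Fefferman's theorem on the strong maximal operator with
respect to $w\,dx$, \cite{F}, with the rate of growth of its norm as $p\to1$.
These moments are summed into an exponential estimate, and the proof ends with
Young's inequality and an absorption argument.

The proof given here uses none of these steps. It rests on two observations.
First, a rectangle with $\avg w_R>t$ lies inside $\{M_nw>t\}$, so the average
of $|f|$ over it does not change if $f$ is set to zero outside that set. We can
therefore apply \eqref{e.jmz} at each level $t$ and integrate in $t$. Second,
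$w\leq3\avg w_R$ on at least two thirds of $R$, and \eqref{e.taub} allows us to
ignore the remaining third.

The closest precedents are the proofs of $L^p$ bounds in the tradition of
Jawerth, \cite{Jaw}, and P\'erez, \cite{Per}; see also \cite[\S2]{Tan} and
\cite[\S3]{ZSX}. They too combine a Tauberian condition with an unweighted
estimate. After a selection of rectangles, one uses $\avg w_R\leq\inf_RM_nw$
to pass to the function $f\cdot(M_nw)^{1/p}$. That step depends on the
homogeneity of $t^p$, which $\Phi_n$ lacks; truncating $f$ instead of
multiplying it avoids the problem. Integration over levels is itself an old
device, familiar from the proof of Carleson's embedding theorem,
\cite[Chapter~II, \S2]{St}.

A reader who knows \eqref{e.jmz} and \eqref{e.taub} needs only
Section~\ref{s.proof}. Both are proved in Section~\ref{s.one}, so that the
paper relies on nothing beyond basic integration theory and Lebesgue's
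differentiation theorem.

\section{Notation}
The relation $A\lesssim_nB$ stands for $A\leq CB$ with $C$ depending only on
$n$, and likewise for other subscripts. We write $|E|$ for Lebesgue measure,
$w(E)=\int_Ew$, $p'=p/(p-1)$, $a_+=\max(a,0)$ and $\log^+t=(\log t)_+$. By
convention $0^0=1$ and $0\cdot\infty=0$, and an empty supremum is $0$.

\section{Some one-dimensional estimates and their iterates}\label{s.one}
The material of this section is known. For iterations like the two below see
\cite{JMZ,Fava} and \cite{HP}, respectively. After modifications on null sets,
we may assume that the given functions and sets are Borel.

Let $u$ be a weight on $\R$, let $h\geq0$ be measurable, and let $\mathcal I$
be a family of bounded open intervals. Then
\begin{equation}\label{e.cover}
 u(I)\leq\int_Ih\ \text{ for all }I\in\mathcal I
 \quad\Longrightarrow\quad
 u\Big(\bigcup_{I\in\mathcal I}I\Big)\leq2\int_\R h .
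\end{equation}
Indeed, a compact subset of the union has a minimal finite subcover, and by
minimality no point lies in three of its intervals. Now sum over this subcover.

For a Borel function $g:\R^n\to[0,\infty]$, let $m_ig$ be its uncentered
one-dimensional maximal function in the $i$-th variable. Intervals with
rational endpoints suffice to compute it, so $m_ig$ is again Borel. Fubini's
theorem gives
\begin{equation}\label{e.iterate}
 M_ng\leq m_n\cdots m_1g .
\end{equation}

\begin{lemma}\label{l.jmz}
Estimate \eqref{e.jmz} holds for every $f\in L^1_{\mathrm{loc}}(\R^n)$.
\end{lemma}

\begin{proof}
If $g\geq0$ has average greater than $2s>0$ on an interval $I$, then
$|I|\leq s^{-1}\int_I(g-s)_+$. Applying \eqref{e.cover} with $u=1$ on each line
parallel to the $i$-th axis, we get
\[
 |\{m_ig>2s\}|\leq\frac2s\int_{\R^n}(g-s)_+\,dx
 =\frac2s\int_s^\infty|\{g>t\}|\,dt .
\]
Let $g_0\coloneqq2^n|f|$, $g_k\coloneqq\frac12m_kg_{k-1}$ and
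$d_k(s)\coloneqq|\{g_k>s\}|$. The last estimate says that
$d_k(s)\leq\frac2s\int_s^\infty d_{k-1}(r)\,dr$. Since
$\int_s^t(\log\frac tr)^{k-1}\frac{dr}r=\frac1k(\log\frac ts)^k$, induction and
Fubini's theorem give
\[
 d_k(s)\leq\frac{2^k}{s}\int_s^\infty\Big(\log\frac ts\Big)^{k-1}d_0(t)\,dt,
 \qquad 1\leq k\leq n .
\]
By \eqref{e.iterate} we have $M_nf\leq g_n$, and so
\[
 |\{M_nf>1\}|\leq d_n(1)\leq2^n\int_{\{g_0>1\}}g_0(\log g_0)^{n-1}dx
 \lesssim_n\int_{\R^n}\Phi_n(|f|)\,dx .\qedhere
\]
\end{proof}

\begin{lemma}\label{l.taub}
If $w\in A_p^*$, then \eqref{e.taub} holds with
$K_w=\big(2(2n)^p[w]_{A_p^*}\big)^n$.
\end{lemma}

\begin{proof}
In the definition of $[w]_{A_p^*}$, fix the $i$-th side $I$ of the rectangle
and let the other sides form a cube shrinking to a point. By Lebesgue's
differentiation theorem, the restriction $u$ of $w$ to almost every line
parallel to the $i$-th axis satisfies
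$\avg u_I\avg{u^{1-p'}}_I^{\,p-1}\leq[w]_{A_p^*}$ for all $I$ with rational
endpoints, and hence for all $I$. On such a line, H\"older's inequality gives
\[
 \Big(\frac{|F\cap I|}{|I|}\Big)^pu(I)\leq[w]_{A_p^*}\,u(F\cap I)
\]
for every Borel set $F$. Let $\alpha\coloneqq1/(2n)$. Apply \eqref{e.cover},
with $h=\alpha^{-p}[w]_{A_p^*}u\ind_F$, to the intervals for which
$|F\cap I|>\alpha|I|$. Integrating over the lines, we find that
\begin{equation}\label{e.line}
 w(\{m_i\ind_F>\alpha\})\leq2\alpha^{-p}[w]_{A_p^*}\,w(F)
 \quad\text{for all Borel }F\subset\R^n .
\end{equation}
Now let $E_0\coloneqq E$ and $E_i\coloneqq\{m_i\ind_{E_{i-1}}>\alpha\}$. Then
$m_i\ind_{E_{i-1}}\leq\alpha+\ind_{E_i}$, so \eqref{e.iterate} and sublinearity
yield $M_n\ind_E\leq n\alpha+\ind_{E_n}$. Hence
$\{M_n\ind_E>\frac12\}\subset E_n$, and $n$ applications of \eqref{e.line}
give $w(E_n)\leq K_w\,w(E)$.
\end{proof}

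\section{Proof of the endpoint Fefferman--Stein inequality}\label{s.proof}
Replacing $f$ by $f/\lambda$, we may take $\lambda=1$. Define
\[
 \mathcal R\coloneqq\{R\in\mathfrak R_n:\avg{|f|}_R>1\},
 \qquad
 v(x)\coloneqq\sup_{x\in R\in\mathcal R}\avg w_R .
\]
The union of the rectangles in $\mathcal R$ is $\{M_nf>1\}$, and $v$ is lower
semicontinuous. The first step requires no assumption on the weight.

\begin{lemma}\label{l.key}
For every weight $w$,
\[
 \int_{\R^n}v\,dx\leq C_n\int_{\R^n}\Phi_n(|f|)\,M_nw\,dx .
\]
\end{lemma}

\begin{proof}
For $t>0$ let $U_t\coloneqq\{M_nw>t\}$. If $v(x)>t$, then $x$ belongs to some
$R\in\mathcal R$ with $\avg w_R>t$. This rectangle is contained in $U_t$, so
$\avg{|f|\ind_{U_t}}_R=\avg{|f|}_R>1$, and thus $M_n(f\ind_{U_t})(x)>1$. By
\eqref{e.jmz} and $\Phi_n(0)=0$,
\[
 |\{v>t\}|\leq|\{M_n(f\ind_{U_t})>1\}|\leq C_n\int_{U_t}\Phi_n(|f|)\,dx .
\]
Integrate over $t\in(0,\infty)$ and use
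$\int_0^\infty\ind_{U_t}(x)\,dt=M_nw(x)$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $E\coloneqq\{x\in\R^n:w(x)\leq3v(x)\}$. If $R\in\mathcal R$, then
$v\geq\avg w_R$ on $R$, so Chebyshev's inequality gives
\[
 |R\setminus E|\leq|\{x\in R:w(x)>3\avg w_R\}|\leq\tfrac13|R| .
\]
Therefore $M_n\ind_E\geq\frac23$ on each $R\in\mathcal R$, that is, on all of
$\{M_nf>1\}$. By \eqref{e.taub}, the definition of $E$ and Lemma~\ref{l.key},
\begin{align*}
 w(\{M_nf>1\})&\leq K_w\,w(E)\leq3K_w\int_{\R^n}v\,dx\\
 &\leq3K_wC_n\int_{\R^n}\Phi_n(|f|)\,M_nw\,dx .
\end{align*}
Lemma~\ref{l.taub} gives the stated bound for the constant.
\end{proof}

The shape of the rectangles played no role in this section, so the argument
applies to any basis.

\begin{proposition}
Let $\mathfrak B$ be a family of nonempty bounded open subsets of $\R^n$, and
let $M_{\mathfrak B}f(x)\coloneqq\sup_{x\in B\in\mathfrak B}\avg{|f|}_B$. Let
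$\Phi:[0,\infty)\to[0,\infty)$ be increasing with $\Phi(0)=0$, let $w$ be a
weight, and let $0<\gamma<1$. Assume that
\begin{itemize}
 \item[(i)] $|\{M_{\mathfrak B}f>1\}|\leq C\int_{\R^n}\Phi(|f|)\,dx$ for all
 $f\in L^1_{\mathrm{loc}}(\R^n)$;
 \item[(ii)] $w(\{M_{\mathfrak B}\ind_E>\gamma\})\leq Kw(E)$ for all measurable
 $E\subset\R^n$.
\end{itemize}
Then, for all $f\in L^1_{\mathrm{loc}}(\R^n)$ and $\lambda>0$,
\[
 w(\{M_{\mathfrak B}f>\lambda\})\leq\frac{CK}{1-\gamma}
 \int_{\R^n}\Phi\Big(\frac{|f|}{\lambda}\Big)M_{\mathfrak B}w\,dx .
\]
\end{proposition}

\begin{proof}
Take $\lambda=1$ and define $\mathcal R$ and $v$ with $\mathfrak B$ in place of
$\mathfrak R_n$. With (i) in place of \eqref{e.jmz}, the proof of
Lemma~\ref{l.key} gives $\int v\leq C\int\Phi(|f|)M_{\mathfrak B}w$. For
$c>1/(1-\gamma)$, the set $E=\{w\leq cv\}$ has density at least $1-1/c>\gamma$
in every member of $\mathcal R$. By (ii),
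$w(\{M_{\mathfrak B}f>1\})\leq Kw(E)\leq cK\int v$. Finally let
$c\downarrow1/(1-\gamma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} R. J. Bagby and D. S. Kurtz,
\emph{$L(\log L)$ spaces and weights for the strong maximal function},
J. Analyse Math. \textbf{44} (1984/85), 21--31.

\bibitem{CF} A. C\'ordoba and R. Fefferman,
\emph{A geometric proof of the strong maximal theorem},
Ann. of Math. (2) \textbf{102} (1975), 95--100.

\bibitem{Fava} N. A. Fava,
\emph{Weak type inequalities for product operators},
Studia Math. \textbf{42} (1972), 271--288.

\bibitem{FS} C. Fefferman and E. M. Stein,
\emph{Some maximal inequalities},
Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{F} R. Fefferman,
\emph{Strong differentiation with respect to measures},
Amer. J. Math. \textbf{103} (1981), 33--40.

\bibitem{HLP} P. Hagelstein, T. Luque and I. Parissis,
\emph{Tauberian conditions, Muckenhoupt weights, and differentiation properties
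of weighted bases},
Trans. Amer. Math. Soc. \textbf{367} (2015), 7999--8032.

\bibitem{HP} P. Hagelstein and I. Parissis,
\emph{Weighted Solyanik estimates for the strong maximal function},
arXiv:1410.3402.

\bibitem{Jaw} B. Jawerth,
\emph{Weighted inequalities for maximal operators: linearization, localization
and factorization},
Amer. J. Math. \textbf{108} (1986), 361--414.

\bibitem{JMZ} B. Jessen, J. Marcinkiewicz and A. Zygmund,
\emph{Note on the differentiability of multiple integrals},
Fund. Math. \textbf{25} (1935), 217--234.

\bibitem{Lin} K.-C. Lin,
\emph{Harmonic analysis on the bidisc},
Ph.D. thesis, University of California, Los Angeles, 1984.

\bibitem{LS} R. Long and Z. Shen,
\emph{A note on a covering lemma of A. Cordoba and R. Fefferman},
Chinese Ann. Math. Ser. B \textbf{9} (1988), 283--291.

\bibitem{LP} T. Luque and I. Parissis,
\emph{The endpoint Fefferman--Stein inequality for the strong maximal function},
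J. Funct. Anal. \textbf{266} (2014), 199--212; arXiv:1211.2950.

\bibitem{Mit} T. Mitsis,
\emph{The weighted weak type inequality for the strong maximal function},
J. Fourier Anal. Appl. \textbf{12} (2006), 645--652.

\bibitem{Per} C. P\'erez,
\emph{A remark on weighted inequalities for general maximal operators},
Proc. Amer. Math. Soc. \textbf{119} (1993), 1121--1126.

\bibitem{ST} H. Saito and H. Tanaka,
\emph{The Fefferman--Stein type inequalities for strong and directional maximal
operators in the plane},
arXiv:1610.03186.

\bibitem{St} E. M. Stein,
\emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory
integrals},
Princeton University Press, 1993.

\bibitem{Tan} H. Tanaka,
\emph{The Fefferman--Stein type inequality for strong maximal operator in the
higher dimensions},
arXiv:1611.01252.

\bibitem{ZSX} J. Zhang, H. Saito and Q. Xue,
\emph{The Fefferman--Stein type inequalities for the multilinear strong maximal
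functions},
arXiv:1707.00155.

\end{thebibliography}

\end{document}
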